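\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\Dr}{\mathsf{Dr}}
\newcommand{\Un}{\mathsf{Un}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\noinf}[1]{#1\overset{\ge h}{\nleftrightarrow}\infty}

\begin{document}

\title[Sign clusters of the membrane model]{Percolation of the sign clusters of the membrane model in dimensions five and higher}
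\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critical level for level-set percolation of the membrane model on $\Z^d$ is strictly positive for every $d\ge5$, which was previously known only for large $d$. The lower bound is explicit, and below it we bound the probability that a box is cut off from infinity, with the correct power in the exponent. Positivity also holds for Gaussian fields with superharmonic covariance under two uniformity conditions, and for membranes driven by any non-degenerate centered i.i.d.\ noise of finite variance.
\end{abstract}

\maketitle

\section{Introduction}

The membrane model is the random interface whose energy is the sum of the squares of its discrete Laplacian. It describes a surface that resists bending, whereas the Gaussian free field (GFF) describes one that resists stretching. On $\Z^d$ it exists in infinite volume when $d\ge5$, and its correlations decay like $|x|^{4-d}$ \cite{Sak,Kurt}. Its level sets thus form a percolation model with even stronger dependence than those of the GFF.

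A basic question for such a model is the sign of the critical level $h_*$, since $h_*>0$ implies that infinite clusters of both signs coexist. For the GFF on $\Z^d$, $d\ge3$, the answer came in three steps. Bricmont, Lebowitz and Maes \cite{BLM} proved $h_*\ge0$ by a contour argument. Rodriguez and Sznitman \cite{RS} proved $h_*>0$ for large $d$. Drewitz, Pr\'evost and Rodriguez \cite{DPR1} then proved $h_*>0$ for all $d\ge3$, using random interlacements and the metric graph of Lupu \cite{Lupu}; see \cite{DPR2} for other graphs. For a class of smooth fields with rapidly decaying correlations, positivity is proved in \cite{DRRV}.

Less is known for the membrane model. Chiarini and Nitzschner \cite{CN} showed that $h_*$ is finite for all $d\ge5$ and positive when $d$ is sufficiently large. The subcritical phase has since been studied in detail \cite{Mui,MS,Sch}. To our knowledge, the sign of $h_*$ in the remaining dimensions has stayed open, and even $h_*\ge0$ was not known there. The proofs for the GFF use that its conditional mean inside a contour is an average of its values on the contour. For the membrane model this conditional mean is biharmonic and obeys no maximum principle.

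In this work we prove $h_*>0$ for all $d\ge5$. We adapt the exploration argument used by Bi, Gao and Li \cite{BGL} to study one-arm probabilities of the planar GFF, replacing the Markov property by a monotonicity property. The proof uses neither renormalization nor an isomorphism theorem, and it applies to many other fields.

\subsection*{Notation}

Let $(V,E)$ be an infinite, connected, locally finite simple graph. We write $x\sim y$ for neighbors and set
\[
\Delta f(x):=\sum_{y\sim x}\big(f(y)-f(x)\big).
\]
For $S\subset V$, let $\overline S$ consist of $S$ and all its neighbors, and let $\partial_iS$ be the set of vertices of $S$ with a neighbor outside $S$. On $\Z^d$ we put $B_R:=[-R,R]^d\cap\Z^d$.

Let $P_x$ be the law of the simple random walk $(X_n)$ started at $x$. If the graph is transient, its Green's function is $G(x,y):=\deg(y)^{-1}\sum_{n\ge0}P_x[X_n=y]$, so that $-\Delta G(\cdot,y)=\1_{\{y\}}$. Suppose that $\sum_zG(x,z)^2<\infty$ for all $x$, which on $\Z^d$ means $d\ge5$. The \emph{membrane model} is
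\begin{equation}\label{eq:membrane}
\varphi_x:=\sum_{z\in V}G(x,z)\,\xi_z,\qquad x\in V,
\end{equation}
where the $\xi_z$ are independent standard Gaussian variables. It has covariance $\Delta^{-2}$, and $-\Delta\varphi=\xi$.

For any random field $\varphi$ on $V$ and $h\in\R$, let $E^{\ge h}:=\{x:\varphi_x\ge h\}$. We write $\{\noinf{S}\}$ for the event that $S$ meets no infinite connected component of $E^{\ge h}$, and define
\[
h_*:=\sup\big\{h:\ \P[E^{\ge h}\text{ has an infinite component}]>0\big\}.
\]
The capacity of a finite non-empty set $S$ with respect to $\varphi$ is
\[
\Capa(S):=\sup_\nu\ \Var\Big(\sum_{x\in S}\nu(x)\varphi_x\Big)^{-1},
\]
where $\nu$ ranges over the probability measures on $S$.

\subsection*{Results}

Our main result is the following.

\begin{theorem}\label{thm:membrane}
For the membrane model on $\Z^d$, $d\ge5$,
\begin{equation}\label{eq:hstar}
h_*\ge h_0:=\big(2d^2+d/2\big)^{-1/2}>0.
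\end{equation}
Moreover, there is $c=c(d)>0$ such that for all $h<h_0$ and all integers $R\ge1$,
\begin{equation}\label{eq:box}
\P\big[\noinf{B_R}\big]\le\exp\big(-c\,(h_0-h)^2R^{d-4}\big).
\end{equation}
In particular, $\{\varphi>0\}$ and $\{\varphi<0\}$ almost surely both contain an infinite component.
\end{theorem}

The Laplacian is often normalized by a factor $1/(2d)$, which multiplies the field by $2d$. In that normalization \eqref{eq:hstar} reads $h_*\ge\sqrt{8d/(4d+1)}>4/3$. The power $d-4$ in \eqref{eq:box} cannot be improved; see the end of Section~\ref{sec:gauss}.

Theorem~\ref{thm:membrane} is a special case of a statement that requires no Markov property and no assumption on the geometry of the graph.

\begin{theorem}\label{thm:general}
Let $\varphi$ be a centered Gaussian field on $V$, and let $\xi:=-\Delta\varphi$. Assume that there are $\kappa,\sigma>0$ such that:
\begin{itemize}
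\item[(A1)] $\E[\xi_x\varphi_y]\ge0$ for all $x,y\in V$, and $\E[\xi_x\varphi_y]\ge\kappa$ whenever $x\sim y$;
\item[(A2)] $\Var(\varphi_y\mid\varphi_z,\ z\in A)\ge\sigma^2$ for all $y\in V$ and all finite $A\subset V\setminus\{y\}$.
\end{itemize}
Put $h_0:=2(\sigma^{-2}+\kappa^{-1})^{-1/2}$. Then for every $h<h_0$ and every finite non-empty $S\subset V$,
\begin{equation}\label{eq:general}
\P\big[\noinf{\overline S}\big]\le\exp\Big(-\frac12(h_0-h)^2\Capa(S)\Big).
\end{equation}
In particular, $h_*\ge h_0$.
\end{theorem}

The first half of (A1) says that the covariance is superharmonic in each variable. This forces the correlations to decay no faster than the Green's function, so the theorem says nothing about, for instance, massive fields. It does cover the following models.

\begin{corollary}\label{cor:examples}
The critical level is strictly positive for:
\begin{itemize}
\item[(i)] the membrane model on any graph on which it is defined and whose degrees are at most $q<\infty$, in which case $h_*\ge(q^2/2+q/4)^{-1/2}$;
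\item[(ii)] the semiflexible membrane on $\Z^d$, $d\ge3$, that is, the centered Gaussian field with covariance $(-a\Delta+b\Delta^2)^{-1}$, for any $a,b>0$;
\item[(iii)] the fractional field on $\Z^d$, $d\ge3$, that is, the centered Gaussian field with covariance $(-\Delta)^{-s}$, for any $1<s<d/2$.
\end{itemize}
\end{corollary}

Finally, the noise in \eqref{eq:membrane} need not be Gaussian. With general noise, this field is the infinite-volume analogue of the potential that appears in the divisible sandpile \cite{LMPU,BP}. No density, symmetry or convexity is assumed below.

\begin{theorem}\label{thm:iid}
Let $d\ge5$, and define $\varphi$ on $\Z^d$ by \eqref{eq:membrane}, where the $\xi_z$ are i.i.d.\ and centered, with variance in $(0,\infty)$. There are $h_0>0$ and $C<\infty$, depending only on $d$ and the law of $\xi_0$, such that for all $h<h_0$ and all integers $R\ge1$,
\[
\P\big[\noinf{B_R}\big]\le C\,(h_0-h)^{-2}R^{4-d}.
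\]
In particular $h_*>0$, and both signs percolate almost surely.
\end{theorem}

\subsection*{Proof strategy}

We explore the level set from the boundary of a large finite set and consider the harmonic average of the field on the explored set, seen from a vertex $o$. For the GFF, this average is the exploration martingale of Ding and Wirth \cite{DW}, and its terminal value already appears in \cite{BLM}. If the exploration dies before reaching $o$, the average only involves values below $h$. We call its distance from $h$ the \emph{undershoot}. The idea that we take from \cite[Section~4]{BGL}, where it is adapted from Ding, Wirth and Wu \cite{DWW}, is to control the undershoot on a discrete graph and play it against the martingale property. In particular, an undershoot of constant order keeps the discrete exploration alive with a probability that the metric-graph exploration does not attain.

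Both parts of this argument need a substitute for the membrane model. First, the harmonic average is no longer a martingale. It differs from $\varphi_o$ by $\sum_xG_D(o,x)\xi_x$, where $D$ is the unexplored region. Raising the field shrinks $D$, so the coefficients $G_D(o,x)$ are decreasing functions of $\varphi$. By (A1) they are negatively correlated with $\xi_x$, as in the inequalities of Harris \cite{Har} and Pitt \cite{Pitt}. The harmonic average therefore acquires a \emph{drift}, and the drift has the favorable sign.

Second, the undershoot is bounded below in \cite{BGL,DWW} through an entropic repulsion estimate for the neighbors of the blocking vertices, whose proof relies on the Markov property and on two-dimensional potential theory. We avoid such an estimate. A blocking vertex whose value is barely below $h$ is easy to open, and opening it shrinks $D$. A small undershoot thus produces a large drift. Combining the two effects gives
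\[
\E\big[\varphi_o\mid\text{the exploration does not reach }o\big]\le h-h_0.
\]
For $h<h_0$ the right-hand side is negative. Since $\varphi_o$ is centered, the conditioning event cannot have probability close to one. This inequality is a form of entropic repulsion under disconnection; see \cite{Szn,CN20} for asymptotic results of this kind for the GFF.

\subsection*{Organization}

Section~\ref{sec:prelim} collects facts about random walks, Gaussian vectors and the membrane model. It also defines the exploration and reduces the theorems to a lower bound on drift plus undershoot. In Section~\ref{sec:gauss} we prove this bound for Gaussian fields and deduce Theorems~\ref{thm:membrane} and~\ref{thm:general} and Corollary~\ref{cor:examples}. Section~\ref{sec:iid} contains the proof of Theorem~\ref{thm:iid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic results on random walks}

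For finite $D\subset V$, let $T_D:=\inf\{n\ge0:X_n\notin D\}$, and define
\[
G_D(o,x):=\frac1{\deg(x)}\sum_{n\ge0}P_o[X_n=x,\ n<T_D],\qquad H_D(o,y):=P_o[X_{T_D}=y].
\]
Note that $G_D(o,x)=0$ unless $o,x\in D$, and that $\sum_yH_D(o,y)=1$.

\begin{lemma}\label{lem:walk}
Let $D\subset D'$ be finite subsets of $V$, and let $o\in D$.
\begin{itemize}
\item[(i)] For $y\notin D$, we have $H_D(o,y)=\sum_{x\sim y}G_D(o,x)$.
\item[(ii)] For every $f:V\to\R$,
\[
f(o)=\sum_xG_D(o,x)(-\Delta f)(x)+\sum_yH_D(o,y)f(y).
\]
\item[(iii)] We have $G_{D'}(o,x)\ge G_D(o,x)$ for all $x$. If $x$ has a neighbor $y\in D'\setminus D$, then
\[
G_{D'}(o,x)\ge\Big(1+\frac1{\deg(x)\deg(y)}\Big)G_D(o,x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by summing over the last step before $T_D$. For (ii), the function $f-\sum_xG_D(\cdot,x)(-\Delta f)(x)$ is harmonic in $D$ and equals $f$ outside $D$.

For (iii), note that $\deg(x)G_D(o,x)$ is the total random walk weight of the paths from $o$ to $x$ inside $D$. All of these paths lie in $D'$. Appending the two steps $x\to y\to x$ to one of them gives a path in $D'$ that is not contained in $D$, and multiplies its weight by $(\deg(x)\deg(y))^{-1}$.
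\end{proof}

\subsection{Two facts on Gaussian variables}

Fix $h\in\R$ and a finite set $\Lambda$. For $\omega\in\{0,1\}^\Lambda$ and $y\in\Lambda$, let $\omega^{y,0}$ and $\omega^{y,1}$ be obtained from $\omega$ by setting the coordinate at $y$ to $0$ and to $1$. The first fact is Gaussian integration by parts for functions of a level set.

\begin{lemma}\label{lem:ibp}
Let $(Y,(\varphi_y)_{y\in\Lambda})$ be a centered Gaussian vector such that $(\varphi_y)_{y\in\Lambda}$ is non-degenerate. Put $\omega_y:=\1\{\varphi_y\ge h\}$, and let $p_y$ be the conditional density of $\varphi_y$ at $h$ given $(\varphi_z)_{z\in\Lambda\setminus\{y\}}$. Then for every $F:\{0,1\}^\Lambda\to\R$,
\[
\E[YF(\omega)]=\sum_{y\in\Lambda}\E[Y\varphi_y]\ \E\Big[p_y\,\big(F(\omega^{y,1})-F(\omega^{y,0})\big)\Big].
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of $(\varphi_y)_{y\in\Lambda}$. Let $m_y$ and $\tau_y^2$ be the conditional mean and variance of $\varphi_y$ given the other coordinates. Then
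\[
\E[Y\mid(\varphi_y)_{y\in\Lambda}]=\sum_y\E[Y\varphi_y]\,(\Sigma^{-1}\varphi)_y,\qquad(\Sigma^{-1}\varphi)_y=\frac{\varphi_y-m_y}{\tau_y^2}.
\]
Given the other coordinates, $(\varphi_y-m_y)/\tau_y^2$ has mean zero, and its product with $\omega_y$ has mean $p_y$. It remains to write $F(\omega)=F(\omega^{y,0})+\omega_y(F(\omega^{y,1})-F(\omega^{y,0}))$ in the term indexed by $y$.
\end{proof}

The second fact quantifies the trade-off between drift and undershoot.

\begin{lemma}\label{lem:tradeoff}
Let $\kappa,\sigma>0$ and $h_0=2(\sigma^{-2}+\kappa^{-1})^{-1/2}$. Let $Z$ be a Gaussian variable with arbitrary mean, variance $\tau^2\ge\sigma^2$ and density $p$. Then for every $h\in\R$,
\[
\kappa\,p(h)+\E[(h-Z)_+]\ge h_0\,\P[Z<h].
\]
\end{lemma}

\begin{proof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Set $a:=(h-\E Z)/\tau$, $r:=\kappa/\tau^2$ and $b:=2\sqrt{r/(1+r)}$. The left-hand side equals $\tau\big((1+r)\phi(a)+a\Phi(a)\big)$. Also $\P[Z<h]=\Phi(a)$ and $\tau b=2(\tau^{-2}+\kappa^{-1})^{-1/2}\ge h_0$. It therefore suffices to show that
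\[
g(a):=(1+r)\phi(a)+(a-b)\Phi(a)\ge0\qquad\text{for all }a\in\R.
\]
We have $g(-\infty)=0$ and $g(+\infty)=+\infty$. If $g$ took a negative value, it would have a negative minimum at a point where $g'(a)=\Phi(a)-(ra+b)\phi(a)=0$. At such a point,
\[
g(a)=\phi(a)\big(ra^2+b(1-r)a+1+r-b^2\big).
\]
The quadratic in parentheses has discriminant $b^2(1+r)^2-4r(1+r)=0$, so it is non-negative. This is a contradiction.
\end{proof}

\subsection{The membrane model}

We now check the hypotheses of Theorem~\ref{thm:general} for our main example.

\begin{lemma}\label{lem:membrane}
If all degrees are at most $q$, then the membrane model satisfies {\rm(A1)} and {\rm(A2)} with $\kappa=q^{-2}$ and $\sigma^2=(q^2+q)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:membrane}, $\E[\xi_x\varphi_y]=G(y,x)\ge0$. For $x\sim y$, the first step of the walk gives $G(y,x)\ge(\deg(x)\deg(y))^{-1}\ge q^{-2}$. This proves (A1).

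For (A2), let $\eta:=(-\Delta\xi)(y)$. Then $\Var(\eta)=\deg(y)^2+\deg(y)\le q^2+q$ and $\E[\eta\varphi_z]=\1\{z=y\}$. If $m$ is any linear combination of finitely many $\varphi_z$ with $z\ne y$, the Cauchy--Schwarz inequality gives
\[
1=\E[\eta(\varphi_y-m)]^2\le(q^2+q)\Var(\varphi_y-m).
\]
Taking for $m$ the conditional mean proves (A2).
\end{proof}

On $\Z^d$ we have $G(x,y)\le C(1+|x-y|)^{2-d}$; see \cite[Section~4.3]{LL}. For $d\ge5$ this gives $\sum_zG(x,z)G(y,z)\le C(1+|x-y|)^{4-d}$. Hence the field \eqref{eq:membrane}, with any centered i.i.d.\ noise of finite variance, satisfies
\begin{equation}\label{eq:boxvar}
\Var\Big(\frac1{|B_{R-1}|}\sum_{x\in B_{R-1}}\varphi_x\Big)\le C\Var(\xi_0)\,R^{4-d},\qquad R\ge1,
\end{equation}
where $C$ depends only on $d$.

\subsection{Exploration and harmonic averages}\label{subsec:explore}

In this subsection $\varphi$ is any square-integrable random field on $V$, and $\xi=-\Delta\varphi$. Fix $h\in\R$ and finite sets $\emptyset\ne S\subset\Lambda\subset V$. Call $y\in\Lambda$ \emph{open} if $\varphi_y\ge h$ and \emph{closed} otherwise, and let $\omega_y:=\1\{\varphi_y\ge h\}$.

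The exploration starts from $\cI_0:=\partial_i\Lambda$. We obtain $\cI_{k+1}$ from $\cI_k$ by adding all vertices of $\Lambda$ that have an open neighbor in $\cI_k$. The explored and unexplored sets are
\[
\cI:=\bigcup_{k\ge0}\cI_k,\qquad D:=\Lambda\setminus\cI.
\]
They are functions of $\omega\in\{0,1\}^\Lambda$ with the following properties.
\begin{itemize}
\item[(E1)] The set $\cI$ is increasing in $\omega$, and $D$ is decreasing in $\omega$.
\item[(E2)] Every vertex outside $D$ that has a neighbor in $D$ belongs to $\cI$ and is closed.
\item[(E3)] Every vertex of $\cI\setminus\partial_i\Lambda$ has a neighbor that is joined to $\partial_i\Lambda$ by a path of open vertices.
\end{itemize}
Properties (E1) and (E3) follow by induction on $k$. For (E2), all neighbors of $D$ lie in $\Lambda$ because $D\cap\partial_i\Lambda=\emptyset$, and an open vertex of $\cI$ has no neighbor in $D$.

Fix $o\in S$, and define
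\[
\cA:=\{S\subset D\},\qquad F_x:=\1_{\cA}\,G_D(o,x),\quad x\in\Lambda.
\]
By (E1) and Lemma~\ref{lem:walk}(iii), each $F_x$ is a bounded, non-negative, non-increasing function of $\omega$. The \emph{drift} and the \emph{undershoot} are
\begin{equation}\label{eq:DrUn}
\Dr:=-\sum_{x\in\Lambda}\E[\xi_xF_x],\qquad
\Un:=\sum_{y\in\Lambda}\E\big[\1_{\cA}\,H_D(o,y)\,(h-\varphi_y)\big].
\end{equation}
On $\cA$, we may apply Lemma~\ref{lem:walk}(ii) to $f=h-\varphi$. By (E2), the measure $H_D(o,\cdot)$ is supported in $\Lambda$. Taking expectations, we obtain
\begin{equation}\label{eq:identity}
\E\big[(h-\varphi_o)\1_{\cA}\big]=\Dr+\Un.
\end{equation}
The next lemma reduces all our results to a lower bound on the right-hand side.

\begin{lemma}\label{lem:reduce}
Fix $S$ and $h<h_0$. Suppose that
\begin{equation}\label{eq:goal}
\Dr+\Un\ge h_0\,\P[\cA]\qquad\text{for all finite }\Lambda\supset S\text{ and all }o\in S.
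\end{equation}
Let $\nu$ be a probability measure on $S$, and put $Y:=\sum_{x\in S}\nu(x)\varphi_x$ and $t:=h_0-h$. Then, for every $\theta>0$,
\[
\P\big[\noinf{\overline S}\big]\le\min\Big\{t^{-2}\,\E[Y^2],\ e^{-\theta t}\,\E[e^{-\theta Y}]\Big\}.
\]
\end{lemma}

\begin{proof}
We first prove the bound for $\P[\cA]$, which we may assume to be positive. By \eqref{eq:identity} and \eqref{eq:goal}, $\E[\varphi_o\mid\cA]\le-t$ for every $o\in S$. Hence $\E[Y\mid\cA]\le-t$, and Jensen's inequality gives
\[
\E[Y^2]\ge\P[\cA]\,t^2,\qquad\E[e^{-\theta Y}]\ge\P[\cA]\,e^{\theta t}.
\]
Now let $\Lambda$ increase to $V$ along a sequence. On $\{\noinf{\overline S}\}$, the union of $\overline S$ with the components of $E^{\ge h}$ that it meets is finite. For all large $\Lambda$ this union is disjoint from $\partial_i\Lambda$, and then $S\subset D$ by (E3). The claim follows from Fatou's lemma.
\end{proof}

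\section{The Gaussian Case}\label{sec:gauss}

Theorem~\ref{thm:general} follows from the next estimate, which holds at every level and uniformly in the domain. We keep the notation of Section~\ref{subsec:explore}.

\begin{proposition}\label{prop:gauss}
Under the assumptions of Theorem~\ref{thm:general}, for all $h\in\R$, all finite $\Lambda\supset S$ and all $o\in S$,
\[
\Dr+\Un\ge h_0\,\P[\cA].
\]
Equivalently, $\E[\varphi_o\mid\cA]\le h-h_0$ whenever $\P[\cA]>0$.
\end{proposition}

\begin{proof}
For $y\in\Lambda$, define
\[
w_y:=\1\{y\in\cI(\omega^{y,0})\}\sum_{x\in\Lambda:\,x\sim y}F_x(\omega^{y,0}).
\]
This is a non-negative function of $(\varphi_z)_{z\in\Lambda\setminus\{y\}}$. We will express $\P[\cA]$, $\Un$ and a lower bound on $\Dr$ in terms of these weights.

We first claim that
\begin{equation}\label{eq:weight}
\1_{\cA}\,H_D(o,y)=w_y\,\1\{\varphi_y<h\}.
\end{equation}
If $y$ is open, the left-hand side vanishes by (E2). If $y$ is closed, then $\omega=\omega^{y,0}$. In this case both sides vanish when $y\in D$ or when $\cA$ fails, and otherwise they agree by Lemma~\ref{lem:walk}(i). Since $H_D(o,\cdot)$ is a probability measure, \eqref{eq:weight} yields
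\begin{equation}\label{eq:massUn}
\P[\cA]=\sum_{y\in\Lambda}\E\big[w_y\,\1\{\varphi_y<h\}\big],\qquad
\Un=\sum_{y\in\Lambda}\E\big[w_y\,(h-\varphi_y)_+\big].
\end{equation}

We turn to the drift. By (A2), the vector $(\varphi_y)_{y\in\Lambda}$ is non-degenerate. Applying Lemma~\ref{lem:ibp} with $Y=\xi_x$ and $F=F_x$, and summing over $x$, we get
\begin{equation}\label{eq:Dr}
\Dr=\sum_{y\in\Lambda}\E\Big[p_y\sum_{x\in\Lambda}\E[\xi_x\varphi_y]\,\big(F_x(\omega^{y,0})-F_x(\omega^{y,1})\big)\Big].
\end{equation}
Every term of the inner sum is non-negative, by (A1) and the monotonicity of $F_x$. Suppose that $y\in\cI(\omega^{y,0})$. By (E1), $y$ is then an open vertex of $\cI(\omega^{y,1})$. By (E2), no neighbor of $y$ lies in $D(\omega^{y,1})$, so $F_x(\omega^{y,1})=0$ for all $x\in\Lambda$ with $x\sim y$. Keeping only these $x$ and using (A1), we see that the inner sum in \eqref{eq:Dr} is at least $\kappa w_y$. The same bound holds trivially if $y\notin\cI(\omega^{y,0})$. Therefore
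\begin{equation}\label{eq:Drlower}
\Dr\ge\kappa\sum_{y\in\Lambda}\E[w_y\,p_y].
\end{equation}

Finally, fix $y$ and condition on $(\varphi_z)_{z\in\Lambda\setminus\{y\}}$. Then $w_y$ is determined, and $\varphi_y$ is Gaussian with variance at least $\sigma^2$ and density $p_y$ at $h$. Lemma~\ref{lem:tradeoff} gives
\[
\kappa\,\E[w_y\,p_y]+\E\big[w_y\,(h-\varphi_y)_+\big]\ge h_0\,\E\big[w_y\,\1\{\varphi_y<h\}\big].
\]
Summing over $y$ and using \eqref{eq:massUn} and \eqref{eq:Drlower} proves the inequality. The equivalent form follows from \eqref{eq:identity}.
\end{proof}

\begin{note}
For the GFF we have $\E[\xi_x\varphi_y]=\1\{x=y\}$, and $F_y$ does not depend on $\omega_y$. The drift \eqref{eq:Dr} then vanishes, which reflects the martingale property, and \eqref{eq:identity} gives back the bound $h_*\ge0$ of \cite{BLM}. The strict inequality above comes from the off-diagonal terms in (A1).
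\end{note}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:gauss}, we may apply Lemma~\ref{lem:reduce}. The variable $Y$ is centered Gaussian, so the choice $\theta=t/\Var(Y)$ gives
\[
\P\big[\noinf{\overline S}\big]\le\exp\Big(-\frac{(h_0-h)^2}{2\Var(Y)}\Big).
\]
Optimizing over $\nu$ proves \eqref{eq:general}. Since $\Capa(S)>0$, the right-hand side of \eqref{eq:general} is less than $1$ for every $h<h_0$. Hence $h_*\ge h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}]
By Lemma~\ref{lem:membrane} with $q=2d$, Theorem~\ref{thm:general} applies with
\[
h_0=2\,(4d^2+2d+4d^2)^{-1/2}=(2d^2+d/2)^{-1/2}.
\]
Take $S=B_{R-1}$. Then $\overline S\subset B_R$, and $\Capa(S)\ge cR^{d-4}$ by \eqref{eq:boxvar}. This proves \eqref{eq:hstar} and \eqref{eq:box}. Letting $R\to\infty$ in \eqref{eq:box} with $h=h_0/2$ shows that $\{\varphi>0\}$ has an infinite component almost surely. The same holds for $\{\varphi<0\}$ by symmetry.
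\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Part (i) follows from Lemma~\ref{lem:membrane} and Theorem~\ref{thm:general}.

For (ii) and (iii), let $\lambda(k):=2\sum_{i=1}^d(1-\cos k_i)\in[0,4d]$ for $k\in[-\pi,\pi]^d$. The covariance is
\[
\E[\varphi_x\varphi_y]=(2\pi)^{-d}\int_{[-\pi,\pi]^d}f(\lambda(k))\,e^{ik\cdot(x-y)}\,dk,
\]
with $f(\lambda)=(a\lambda+b\lambda^2)^{-1}$ in case (ii) and $f(\lambda)=\lambda^{-s}$ in case (iii). The integral converges under the stated restrictions on $d$ and $s$.

Since $f$ is decreasing, Parseval's identity gives $\Var(\sum_zc_z\varphi_z)\ge f(4d)\sum_zc_z^2$ for every finitely supported $(c_z)$. Thus (A2) holds with $\sigma^2=f(4d)$.

Next, $\E[\xi_x\varphi_y]$ is given by the same integral with $\lambda f(\lambda)$ in place of $f(\lambda)$. We have $\lambda f(\lambda)=\int_0^\infty\rho(u)e^{-u\lambda}\,du$, where $\rho(u)=b^{-1}e^{-au/b}$ in case (ii) and $\rho(u)=u^{s-2}/\Gamma(s-1)$ in case (iii). By Fubini's theorem,
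\[
\E[\xi_x\varphi_y]=\int_0^\infty\rho(u)\,e^{u\Delta}(x,y)\,du.
\]
Here $e^{u\Delta}$ is the transition kernel of the continuous-time random walk, which is strictly positive. Hence $\E[\xi_x\varphi_y]>0$ for all $x,y$. By lattice symmetry it takes the same value on all pairs of neighbors. So (A1) holds, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{note}
We explain why the power $d-4$ in \eqref{eq:box} is optimal. By \cite{CN}, for every sufficiently large level $h'$, the probability that $0$ is joined to $\partial_iB_R$ in $E^{\ge h'}$ decays stretched-exponentially in $R$. Fix such an $h'>h$. Let $A_\ell$ be the set of fields whose level set above $\ell$ does not join $B_R$ to $\partial_iB_{2R}$. By a union bound, $\P[\varphi\in A_{h'}]\to1$.

Let $f(x):=(h'-h)\chi(x/R)$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[-2,2]^d$. Then $\{\varphi-f\in A_h\}=\{\varphi\in A_{h'}\}$, and $\varphi-f$ is the field \eqref{eq:membrane} with noise $\xi+\Delta f$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
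\[
\P\big[\noinf{B_R}\big]\ge\P[\varphi\in A_h]\ge\P[\varphi\in A_{h'}]^2\exp\Big(-\sum_x(\Delta f(x))^2\Big)\ge e^{-CR^{d-4}}
\]
for large $R$, with $C=C(d,h)$.
\end{note}

\section{The Non-Gaussian Case}\label{sec:iid}

In this section $\varphi$ is the field of Theorem~\ref{thm:iid}. Integration by parts is no longer available. Instead we compare two configurations that differ in the noise at a single vertex.

Since $\xi_0$ is not constant, there are $a<b$ such that
\[
p:=\min\{\P[\xi_0\le a],\,\P[\xi_0\ge b]\}>0.
\]
With $\delta:=(b-a)/2$, it follows that
\begin{equation}\label{eq:spread}
\P[|\xi_0-s|\ge\delta]\ge p\qquad\text{for all }s\in\R.
\end{equation}
Put $\gamma:=(2d)^{-2}$, and recall from the proof of Lemma~\ref{lem:membrane} that $G(y,x)\ge\gamma$ for $x\sim y$. The counterpart of Proposition~\ref{prop:gauss} is the following.

\begin{proposition}\label{prop:iid}
Let $h_0:=\gamma\delta p/(4d)$. For all $h\in\R$, all finite $\Lambda\supset S$ and all $o\in S$,
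\[
\Dr+\Un\ge h_0\,\P[\cA].
\]
\end{proposition}

\begin{proof}
For $x\in\Lambda$, let $N_x$ be the number of neighbors of $x$ in $\cI$, and let
\[
U_x:=F_x\sum_{y\in\cI:\,y\sim x}(h-\varphi_y).
\]
If $F_x>0$, then $x\in D$, so every term of this sum is positive by (E2). In particular $U_x\ge0$. By Lemma~\ref{lem:walk}(i),
\begin{equation}\label{eq:iidsums}
\P[\cA]=\sum_{x\in\Lambda}\E[F_xN_x],\qquad\Un=\sum_{x\in\Lambda}\E[U_x].
\end{equation}

Fix $x$ and condition on $(\xi_z)_{z\ne x}$. We regard all quantities as functions of $s=\xi_x$ and drop the index $x$ from $F$, $N$ and $U$. Each $\varphi_z(s)$ is affine in $s$ with slope $G(z,x)>0$. Hence $\cI(s)$ is non-decreasing and $F(s)$ is non-increasing in $s$. We claim that if $N(s)\ge1$ and $|s-s'|\ge\delta$, then
\begin{equation}\label{eq:pair}
U(s)+U(s')+|s-s'|\,|F(s)-F(s')|\ge\gamma\delta\,F(s).
\end{equation}

To prove this, we may assume that $F(s)>0$. Then $\cA$ holds at $s$ and $x\in D(s)$. Choose a neighbor $y$ of $x$ in $\cI(s)$. By (E2), $\varphi_y(s)<h$. There are four cases.
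\begin{enumerate}
\item Suppose that $s'>s$ and $h-\varphi_y(s)\ge\gamma\delta$. Then $U(s)\ge\gamma\delta F(s)$.
\item Suppose that $s'>s$ and $h-\varphi_y(s)<\gamma\delta$. Then $\varphi_y(s')\ge\varphi_y(s)+\gamma\delta>h$, so $y$ is an open vertex of $\cI(s')$. By (E2), $x\notin D(s')$, and thus $F(s')=0$. The third term in \eqref{eq:pair} is at least $\delta F(s)$.
\item Suppose that $s'<s$ and $y\in\cI(s')$. Then $h-\varphi_y(s')\ge\gamma\delta$, so $U(s')\ge\gamma\delta F(s')\ge\gamma\delta F(s)$.
\item Suppose that $s'<s$ and $y\notin\cI(s')$. Then $D(s')\supset D(s)\cup\{y\}$, and $\cA$ holds at $s'$. Lemma~\ref{lem:walk}(iii) gives $F(s')\ge(1+\gamma)F(s)$. The third term in \eqref{eq:pair} is at least $\gamma\delta F(s)$.
\end{enumerate}
This proves \eqref{eq:pair}.

Now let $s$ and $s'$ be independent copies of $\xi_x$. Since $\xi_x$ is centered and $F$ is non-increasing,
\[
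\E\big[|s-s'|\,|F(s)-F(s')|\big]=-\E\big[(s-s')(F(s)-F(s'))\big]=-2\,\E[sF(s)].
\]
The left-hand side of \eqref{eq:pair} is always non-negative. We average it over $s$, $s'$ and $(\xi_z)_{z\ne x}$. Using \eqref{eq:spread} and $N_x\le2d$, we obtain
\[
2\,\E[U_x]-2\,\E[\xi_xF_x]\ge\gamma\delta p\,\E\big[F_x\,\1\{N_x\ge1\}\big]\ge\frac{\gamma\delta p}{2d}\,\E[F_xN_x].
\]
Summing over $x\in\Lambda$ and using \eqref{eq:DrUn} and \eqref{eq:iidsums} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
By Proposition~\ref{prop:iid}, we may apply Lemma~\ref{lem:reduce} with $S=B_{R-1}$ and $\nu$ the uniform measure on $S$. The second-moment bound in that lemma and \eqref{eq:boxvar} give
\[
\P\big[\noinf{B_R}\big]\le C\,(h_0-h)^{-2}R^{4-d}.
\]
Letting $R\to\infty$ shows that $E^{\ge h}$ almost surely has an infinite component for every $h<h_0$. The noise $-\xi$ satisfies the same hypotheses, so $\{\varphi<0\}$ almost surely has an infinite component as well.
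\end{proof}

\end{document}
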